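\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\C}{\mathsf C}
\newcommand{\LB}{\lambda_{\mathrm B}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\CEN}{\overline{\mathrm{CE}}_N}
\newcommand{\pc}{p_{\mathrm{crit}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
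\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of EDP convergence for lattice approximations of nonlinear reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinze, Mielke, and Stephan proved that lattice discretizations of detailed-balance reaction-diffusion systems on the torus converge as gradient systems. We give a short, self-contained proof of this theorem and of the accompanying chain rules. One duality lemma provides both the compactness of the fluxes and the lower limits. The continuum and discrete chain rules follow from one computation, in which the logarithm is truncated before the curve is mollified. The proof works under a weaker growth condition than the original one and shows that limits of discrete solutions are weak solutions.
\end{abstract}

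\section{Introduction}

Our goal is a simple proof of the main results of Heinze, Mielke, and Stephan \cite{HMS25} on the discretization of reaction-diffusion systems with mass-action kinetics. Finitely many species $\mathrm X_i$, $i\in I$, diffuse on $\T=\R^d/\mathbb Z^d$ and take part in finitely many reactions $\sum_i\alpha^r_i\mathrm X_i\rightleftharpoons\sum_i\beta^r_i\mathrm X_i$, $r\in R$. If detailed balance holds for a continuous positive density $\omega=(\omega_i)_{i\in I}$, the concentrations obey
\begin{equation}\label{eq:PDE}
\partial_t\rho_i=\Div\Big(\delta_i\omega_i\nabla\frac{\rho_i}{\omega_i}\Big)
+\sum_{r\in R}(\beta^r_i-\alpha^r_i)\,\kappa_r\,\omega^{(\alpha^r+\beta^r)/2}
\Big(\Big(\frac\rho\omega\Big)^{\alpha^r}-\Big(\frac\rho\omega\Big)^{\beta^r}\Big).
\end{equation}
Here $\delta_i,\kappa_r>0$, $\alpha^r,\beta^r\in[0,\infty)^I$, and $v^\alpha=\prod_iv_i^{\alpha_i}$ with $0^0=1$.

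Entropy estimates yield global weak solutions of quadratic systems of this kind \cite{DFPV07} and renormalized solutions for reactions of any order \cite{Fis15}. The entropy also drives \eqref{eq:PDE} as a gradient flow. This was found in \cite{Mie11} for a quadratic dissipation and in \cite{MPPR17} for the cosh-type dissipation used below.

Let $\mathbb Z_N^d=(\mathbb Z/N\mathbb Z)^d$, let $\mathrm E$ be the standard basis of $\R^d$, and let $w_k=w^N_k$ be the mean of $\omega$ over the cube $Q^N_k=(k+[0,1)^d)/N$. The lattice approximation of \eqref{eq:PDE} is
\begin{equation}\label{eq:ODE}
\begin{aligned}
\dot c_{i,k}={}&\sum_{e\in\pm\mathrm E}N^2\delta_i\sqrt{w_{i,k}w_{i,k+e}}\Big(\frac{c_{i,k+e}}{w_{i,k+e}}-\frac{c_{i,k}}{w_{i,k}}\Big)\\
&+\sum_{r\in R}(\beta^r_i-\alpha^r_i)\,\kappa_r\,w_k^{(\alpha^r+\beta^r)/2}\Big(\Big(\frac{c_k}{w_k}\Big)^{\alpha^r}-\Big(\frac{c_k}{w_k}\Big)^{\beta^r}\Big).
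\end{aligned}
\end{equation}

The central theorem of \cite{HMS25} is the convergence of the gradient systems behind \eqref{eq:ODE} to the one behind \eqref{eq:PDE}, in the sense of the energy-dissipation principle (EDP). It consists of a compactness statement and a lower limit. With $|\alpha|_1=\sum_i\alpha_i$, its hypothesis is
\begin{equation}\label{eq:HMS}
\tfrac12|\alpha^r+\beta^r|_1\le\pc:=1+2/d\qquad\text{for all }r\in R.
\end{equation}
Convergence of solutions then follows from two further theorems, a discrete EDP and a continuum chain rule. For the latter, \cite{HMS25} requires strict inequality in \eqref{eq:HMS} together with $|\alpha^r|_1,|\beta^r|_1\le\pc$. We prove all three theorems under one assumption that is weaker than \eqref{eq:HMS}.

The compactness proof in \cite{HMS25} uses Orlicz bounds derived separately for $d=1$, $d=2$, and $d\ge3$, a ``magical estimate'' for the cosh dissipation, a further superlinear estimate for the reactive fluxes, and a BV bound in time for a second interpolant. The lower limit uses Ioffe's theorem and duality. The continuum chain rule rests on a commutator estimate, obtained from the magical estimate and the $L\log L$ theorem for the maximal function. The subsequent paper \cite{HMS26} treats the porous medium equation. It takes its discrete chain rule from \cite{HMS25} and its continuum chain rule from work of Fehrman, Gess, and Heydecker. We know of no other proof of the results of \cite{HMS25}.

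Three observations shorten the argument.
\begin{enumerate}
\item The energy, both rate terms, and the diffusive slope are integrals of expressions $\sup_\zeta\{\zeta g-a\psi(\zeta)\}$. Testing with simple functions $\zeta$ shows that $g$ inherits uniform integrability from the mobility $a$, and it also gives the lower limit.
\item Uniform integrability of the mobilities follows in every dimension from one application of the Gagliardo--Nirenberg inequality to $(\sqrt{c/w}-M)_+$.
\item If the logarithm is truncated first, the reaction term passes through the mollification simply as an $L^1$ function. The non-convex reactive dissipation is never evaluated on a mollified curve, so no commutator appears. The truncation is then removed by dominated convergence.
\end{enumerate}

The individual tools have precedents. The duality proof of the lower limit for the diffusive rate is due to Hraivoronska and Tse \cite{HT23} and is also used in \cite{HMS25}. Level truncations go back to De Giorgi, and Proposition~\ref{prop:strong} is a version of the Aubin--Lions argument, cf.\ \cite{Sim87,RS03}. Controlling one side of a reaction by the other side and the dissipation is familiar from \cite{DL89,DFPV07}. Truncated entropies are standard for renormalized solutions \cite{Fis15,Fis17} and appear in the discrete chain rules of \cite{PRST22,HMS25}. The mollification of the continuity equation follows \cite[Ch.~8]{AGS}. The embeddings, and the view of the lattice as one large reaction network, come from \cite{HMS25}. No result of these papers is used in the proofs.

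Section~\ref{sec:abstract} explains the strategy and proves the duality lemma. Section~\ref{sec:GS} defines the gradient systems, and Section~\ref{sec:main} states the results. Convergence is proved in Section~\ref{sec:conv} and the chain rules in Section~\ref{sec:CR}.

\section{Abstract strategy}\label{sec:abstract}

\subsection{Convergence of gradient systems}

A gradient system in continuity equation format \cite{PS23} provides an energy $\cE$, a linear equation linking the state $\rho$ to fluxes, and a dissipation $\cD$ made of a rate term and a slope term. The chain rule shows that $\cL=\cE(\rho(T))-\cE(\rho(0))+\cD$ is non-negative and vanishes only on solutions. If discrete curves with $L_N=0$ converge and $\liminf L_N\ge\cL$, their limit is therefore a solution. This is the scheme of Sandier and Serfaty \cite{SS04}. It calls for compactness, a lower limit, and a chain rule.

\subsection{A duality lemma}

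Fix $T>0$ and set $\Omega_T=[0,T]\times\T$. Let $Z$ be $\T$ or $\Omega_T$. Integrals written without differentials are Lebesgue integrals. A bounded sequence $(g_N)$ in $L^1(Z)$ is \emph{uniformly integrable} if $\sup_N\int_A|g_N|\to0$ as $|A|\to0$. Such a sequence has a weakly convergent subsequence (Dunford--Pettis), and it converges strongly if it converges in measure (Vitali).

For a continuous $\psi:\R\to\R$ with $\psi(0)=0$, define
\[
H_\psi(g|a)=\sup_{\zeta\in\R}\{\zeta g-a\psi(\zeta)\}\in[0,\infty]\qquad(g\in\R,\ a\ge0).
\]

\begin{lemma}[Duality]\label{lem:dual}
Let $\psi_N,\psi$ be continuous and vanish at $0$, with $\psi_N\to\psi$ pointwise. Let $a_N\ge0$ be uniformly integrable, and suppose that $K:=\sup_N\int_ZH_{\psi_N}(g_N|a_N)<\infty$.
\begin{enumerate}
\item[(a)] The sequence $(g_N)$ is uniformly integrable.
\item[(b)] If $a_N\wto a$ and $g_N\wto g$ in $L^1(Z)$, then $\int_ZH_\psi(g|a)\le\liminf_N\int_ZH_{\psi_N}(g_N|a_N)$.
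\end{enumerate}
\end{lemma}

\begin{proof}
Every simple function $\zeta$ satisfies
\begin{equation}\label{eq:test}
\int_Z\big(\zeta g_N-a_N\psi_N(\zeta)\big)\le\int_ZH_{\psi_N}(g_N|a_N).
\end{equation}
(a) For $\lambda>0$, the choice $\zeta=\lambda\operatorname{sign}(g_N)1_A$ gives $\int_A|g_N|\le K/\lambda+C_\lambda\int_Aa_N$, with $C_\lambda$ independent of $N$. Taking $A=Z$ gives boundedness. Then let $|A|\to0$ and afterwards $\lambda\to\infty$.

(b) For fixed $\zeta$, the left side of \eqref{eq:test} tends to $\int_Z(\zeta g-a\psi(\zeta))$. Enumerate the rationals as $q_1=0,q_2,\dots$, and let $\zeta$ select at each point the first maximizer of $qg-a\psi(q)$ among $q_1,\dots,q_n$. As $n\to\infty$, these non-negative maxima increase to $H_\psi(g|a)$, and monotone convergence applies.
\end{proof}

Put $\LB(v)=v\log v-v+1$, $\C^*(\zeta)=4\cosh(\zeta/2)-4$, and $\C(g|a):=H_{\C^*}(g|a)$. We need the following three instances of $H_\psi$ besides $\C(g|a)$ itself:
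\begin{equation}\label{eq:examples}
\begin{aligned}
\psi(\zeta)&=\mathrm e^\zeta-1:& H_\psi(g|a)&=a\LB(g/a)\quad(g\ge0,\ a>0),\\
\psi(\zeta)&=\zeta^2/2:& H_\psi(g|a)&=g^2/(2a),\\
\psi(\zeta)&=N^2\C^*(\zeta/N):& H_\psi(g|a)&=\C(Ng|N^2a).
\end{aligned}
\end{equation}
In all cases $H_\psi(0|0)=0$ and $H_\psi(g|0)=\infty$ for $g\ne0$. Note that $N^2\C^*(\zeta/N)\to\zeta^2/2$.

\section{Gradient systems for the reaction-diffusion system}\label{sec:GS}

We write $\gamma^r=\alpha^r-\beta^r$ and $\nu^r=\alpha^r+\beta^r$. Throughout, $\omega$ is continuous and $0<\omega_*\le\omega_i\le\omega^*$. The norm of $L^q(\T)$ is $\|\cdot\|_q$. Constants $C$ do not depend on $N$, $t$, or the auxiliary parameters $M$ and $\eps$.

\subsection{Discrete gradient systems}

We identify a function on $\mathbb Z^d_N$ with the \emph{$N$-step function} on $\T$ that takes the same values on the cubes $Q^N_k$. Thus $N^{-d}\sum_k$ becomes $\int_{\T}$. For $e\in\mathrm E$ set $\tau_ez=z(\cdot+e/N)$ and $\partial^N_ez=N(\tau_ez-z)$. Both $w=w^N$ and $\tau_ew^N$ converge uniformly to $\omega$.

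For $c\ge0$ let $u_i=\sqrt{c_i/w_i}$. The energy, rate, and slope are
\begin{align*}
E_N(c)&=\int_{\T}\sum_iw_i\LB(u_i^2),\\
R_N(c,F,J)&=\int_{\T}\Big(\sum_{i,e}\C\big(F_{i,e}\big|N^2\delta_i\sqrt{c_i\,\tau_ec_i}\big)+\sum_r\C\big(J_r\big|\kappa_rc^{\nu^r/2}\big)\Big),\\
S_N(c)&=\int_{\T}\Big(\sum_{i,e}2\delta_i\sqrt{w_i\,\tau_ew_i}\,|\partial^N_eu_i|^2+\sum_r2\kappa_rw^{\nu^r/2}(u^{\alpha^r}-u^{\beta^r})^2\Big).
\end{align*}
The set $\CEN$ consists of the triples $(c,F,J)$ on $[0,T]$ with $c\ge0$ absolutely continuous, $F$ and $J$ integrable, and
\begin{equation}\label{eq:CEN}
\dot c_{i,k}=\sum_{e\in\mathrm E}(F_{i,k-e,e}-F_{i,k,e})+\sum_r\gamma^r_iJ_{r,k}.
\end{equation}
We put $D_N=\int_0^T(R_N+S_N)$, $L_N^{[s,t]}=E_N(c(t))-E_N(c(s))+\int_s^t(R_N+S_N)$, and $L_N=L_N^{[0,T]}$. Equation \eqref{eq:CEN} turns into \eqref{eq:ODE} under the constitutive relations\footnote{The flux formulas are printed with the opposite sign in \cite{HMS25}. Our sign is the one that matches \eqref{eq:CEN}.}
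\begin{equation}\label{eq:KRN}
F_{i,e}=-N\delta_i\sqrt{w_i\,\tau_ew_i}\;\partial^N_e(u_i^2),\qquad J_r=\kappa_rw^{\nu^r/2}(u^{2\beta^r}-u^{2\alpha^r}).
\end{equation}

\subsection{Continuous-space gradient system}

For a density $\rho\ge0$ let $u_i=\sqrt{\rho_i/\omega_i}$ and $\sigma_r=\kappa_r\rho^{\nu^r/2}$, and define
\begin{align*}
\cE(\rho)&=\int_{\T}\sum_i\omega_i\LB(u_i^2),\qquad
\mathcal R(\rho,f,j)=\int_{\T}\Big(\sum_i\frac{|f_i|^2}{2\delta_i\rho_i}+\sum_r\C(j_r|\sigma_r)\Big),\\
\mathcal S(\rho)&=\int_{\T}\Big(\sum_i2\delta_i\omega_i|\nabla u_i|^2+\sum_r2\kappa_r\omega^{\nu^r/2}(u^{\alpha^r}-u^{\beta^r})^2\Big).
\end{align*}
These functionals equal $+\infty$ on measures without a density, and $\mathcal S=\infty$ unless all $u_i\in H^1(\T)$. The functionals $\cD$, $\cL^{[s,t]}$, and $\cL$ are formed as in the discrete case.

We write $(\rho,f,j)\in\CE$ if $\rho$ is a curve of non-negative measures, $f$ and $j$ are curves of measures with time-integrable total variation, and
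\begin{equation}\label{eq:CE}
\int_{\T}\varphi\,\rho_i(t)-\int_{\T}\varphi\,\rho_i(s)=\int_s^t\!\!\int_{\T}\Big(\nabla\varphi\cdot f_i+\varphi\sum_r\gamma^r_ij_r\Big)
\end{equation}
for all $i\in I$, $\varphi\in C^1(\T)$, and $0\le s<t\le T$. Then $\rho$ is absolutely continuous in the bounded Lipschitz metric, which induces the narrow topology. Identity \eqref{eq:CE} is the weak form of \eqref{eq:PDE} when
\begin{equation}\label{eq:KR}
f_i=-2\delta_i\omega_iu_i\nabla u_i,\qquad j_r=\kappa_r\omega^{\nu^r/2}(u^{2\beta^r}-u^{2\alpha^r}).
\end{equation}

\begin{definition}[EDB solutions]
A triple $(\rho,f,j)\in\CE$ is \emph{admissible} if $\esssup_t\cE(\rho(t))<\infty$ and $\cD(\rho,f,j)<\infty$. If moreover $\cL^{[s,t]}=0$ for all $s<t$, then $\rho$ is a \emph{continuum energy-dissipation balance (EDB) solution} with fluxes $(f,j)$. \emph{Discrete EDB solutions} are defined in the same way from $\CEN$ and $L_N^{[s,t]}$.
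\end{definition}

For an admissible triple, $f$ and $j$ belong to $L^1(\Omega_T)$. Almost everywhere, $f_i=0$ on $\{u_i=0\}$ and $j_r=0$ on $\{\sigma_r=0\}$.

\begin{lemma}[Fenchel--Young inequality]\label{lem:FY}
Let $\kappa>0$, $A,B\ge0$, and $\C(j|\kappa AB)<\infty$. Then
\[
\C(j|\kappa AB)+2\kappa(A-B)^2+2j\log(A/B)\ge0,
\]
where the last term is read as $0$ if $AB=0$. Equality holds exactly for $j=\kappa(B^2-A^2)$.
\end{lemma}

\begin{proof}
If $AB=0$, then $j=0$ and both claims are clear. Otherwise use the definition of $\C(j|\kappa AB)$ with $\zeta=2\log(B/A)$. For this $\zeta$ we have $AB\,\C^*(\zeta)=2(A-B)^2$ and $AB\,(\C^*)'(\zeta)=B^2-A^2$.
\end{proof}

\subsection{Embedding}

The embeddings $\iota_Nc$ and $\iota_{N,\mathrm{react}}J$ of \cite{HMS25} are the step functions $c$ and $J$ themselves. The diffusive flux is embedded as the vector field with components
\[
(\iota_{N,\mathrm{diff}}F)_{i,e}(x)=\int_0^{1/N}F_{i,e}(x-se)\dd s .
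\]
The derivative of this component in direction $e$ is $F_{i,e}-F_{i,e}(\cdot-e/N)$. Hence \eqref{eq:CEN} shows that the embeddings map $\CEN$ into $\CE$.

\section{Main results}\label{sec:main}

For $p\ge1$ consider the condition
\begin{equation}\label{eq:A}\tag{A$_p$}
\forall\,r\in R:\qquad\min\{|\alpha^r|_1,|\beta^r|_1\}<p\quad\text{or}\quad|\alpha^r|_1=|\beta^r|_1=p.
\end{equation}

\begin{assumption}[Growth of the reactions]\label{ass}
Condition \eqref{eq:A} holds with $p=\pc$.
\end{assumption}

This follows from \eqref{eq:HMS}, because two numbers that are at least $p$ and have mean at most $p$ both equal $p$. It is therefore implied by each of the two growth hypotheses of \cite{HMS25}.

\begin{example}
Assumption~\ref{ass} allows $\mathrm X_1+\mathrm X_2\rightleftharpoons\mathrm X_3$ in every dimension and $\mathrm X_1+\mathrm X_2\rightleftharpoons\mathrm X_3+\mathrm X_4$ for $d\le2$. The chain rule of \cite{HMS25} covers these reactions for $d\le2$ and $d=1$, respectively.
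\end{example}

The discrete result needs no growth condition.

\begin{theorem}[Discrete EDP]\label{thm:disc}
Fix $N\in\mathbb N$.
\begin{enumerate}
\item[(a)] If $(c,F,J)\in\CEN$ and $D_N<\infty$, then $L_N^{[s,t]}\ge0$ for all $s<t$. Moreover, $L_N=0$ if and only if \eqref{eq:KRN} holds almost everywhere.
\item[(b)] A curve $c\ge0$ solves \eqref{eq:ODE} if and only if it is a discrete EDB solution. Its fluxes are then given by \eqref{eq:KRN}.
\item[(c)] Such a solution exists on $[0,T]$ for every initial value $c_0\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Compactness and lower limit]\label{thm:conv}
Let Assumption~\ref{ass} hold, and let $(c^N,F^N,J^N)\in\CEN$ satisfy
\[
\sup_N\esssup_{t\in[0,T]}E_N(c^N(t))<\infty,\qquad\sup_ND_N(c^N,F^N,J^N)<\infty.
\]
Then there is an admissible triple $(\rho,f,j)$ such that, along a subsequence,
\[
\iota_Nc^N\to\rho,\qquad\iota_{N,\mathrm{diff}}F^N\wto f,\qquad\iota_{N,\mathrm{react}}J^N\wto j\qquad\text{in }L^1(\Omega_T),
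\]
and $\iota_Nc^N(t)\wto\rho(t)$ in $L^1(\T)$ for every $t$. Along this subsequence,
\[
\liminf_{N}D_N(c^N,F^N,J^N)\ge\cD(\rho,f,j),\qquad\liminf_{N}E_N(c^N(t))\ge\cE(\rho(t))\quad\text{for all }t\in[0,T].
\]
If in addition $E_N(c^N(0))\to\cE(\rho(0))$, then $\liminf_NL_N(c^N,F^N,J^N)\ge\cL(\rho,f,j)$.
\end{theorem}

\begin{theorem}[Continuum chain rule]\label{thm:CR}
Let Assumption~\ref{ass} hold and let $(\rho,f,j)$ be admissible. Then $\sup_t\cE(\rho(t))<\infty$, and $\cL^{[s,t]}(\rho,f,j)\ge0$ for all $0\le s<t\le T$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cL(\rho,f,j)=0$;
\item[(ii)] $\rho$ is a continuum EDB solution with fluxes $(f,j)$;
\item[(iii)] \eqref{eq:KR} holds almost everywhere.
\end{enumerate}
\end{theorem}

In particular, every continuum EDB solution is a weak solution of \eqref{eq:PDE}. In \cite{HMS25} this is shown for densities that are bounded above and away from zero.

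\begin{corollary}[Convergence of solutions]\label{cor}
Let Assumption~\ref{ass} hold. Let $c^N_0\ge0$ satisfy $\iota_Nc^N_0\to\rho_0$ in $L^1(\T)$ and $E_N(c^N_0)\to\cE(\rho_0)<\infty$. Then there are discrete EDB solutions $c^N$ starting at $c^N_0$. For any choice of them, a subsequence of $\iota_Nc^N$ converges in $L^1(\Omega_T)$ to a continuum EDB solution $\rho$ with $\rho(0)=\rho_0$.
\end{corollary}

\begin{proof}
Existence is Theorem~\ref{thm:disc}(c). The discrete balance bounds $E_N(c^N(t))$ and $D_N$ by $E_N(c^N_0)$. Theorem~\ref{thm:conv} gives an admissible limit with $\rho(0)=\rho_0$ and $\cL\le0$, and Theorem~\ref{thm:CR} applies.
\end{proof}

\begin{remark}[Bounded concentrations]
As in \cite{HMS25}, Assumption~\ref{ass} can be dropped if the concentrations are uniformly bounded. It enters only through Proposition~\ref{prop:UI}, which is then trivial, and Proposition~\ref{prop:CR}, which then applies with large $p$.
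\end{remark}

\section{Proof of convergence}\label{sec:conv}

In this section $p=\pc$. We use the Gagliardo--Nirenberg inequality \cite{Nir59} in the form
\begin{equation}\label{eq:GN}
\|z\|_{2p}^{2p}\le C\|z\|_2^{4/d}\|z\|_{H^1}^2\qquad\text{for }z\in H^1(\T),\ d\ge1.
\end{equation}
Let $\eta$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|y|^2})$, and let $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$. This kernel is smooth and positive, has finite moments, and satisfies $|\nabla\eta_\eps|\le\eta_\eps/\eps$. Functions on $\T$ are convolved with it as periodic functions on $\R^d$.

\subsection{Compactness}

For an $N$-step function $z$ set $\|z\|_{H^1_N}=\|z\|_2+\sum_e\|\partial^N_ez\|_2$.

\begin{lemma}[Spatial regularity]\label{lem:step}
Inequality \eqref{eq:GN} holds for $N$-step functions $z\ge0$, with $H^1_N$ in place of $H^1$. If $z_N\ge0$ are $N$-step functions with $\|z_N\|_{H^1_N}$ bounded along a sequence $N\to\infty$, then a subsequence converges in $L^2(\T)$.
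\end{lemma}

\begin{proof}
For $s\ge0$, telescoping across the cubes gives
\[
|z(x+se)-z(x)|\le\frac1N\sum_{0\le l<\lceil sN\rceil}|\partial^N_ez(x+le/N)|.
\]
Shifting one coordinate at a time, we get $\|z(\cdot-y)-z\|_2\le(|y|+1/N)\|z\|_{H^1_N}$ for all $y\in\R^d$. Let $\tilde z=z*\eta_{1/N}$. Since $\int\eta_{1/N}=1$ and $\int\nabla\eta_{1/N}=0$,
\[
\|\nabla\tilde z\|_2+N\|\tilde z-z\|_2\le2N\int_{\R^d}\eta_{1/N}(y)\,\|z(\cdot-y)-z\|_2\dd y\le C\|z\|_{H^1_N}.
\]
Also $\|\tilde z\|_2\le\|z\|_2$. Finally $z\le C\tilde z$, because $\eta_{1/N}\ge N^d/C$ on $[-1/N,1/N]^d$. Both claims follow by applying \eqref{eq:GN} and Rellich's theorem to $\tilde z$.
\end{proof}

From now on, $(c^N,F^N,J^N)$ is as in Theorem~\ref{thm:conv}, and we set
\[
u^N_i=\sqrt{c^N_i/w^N_i},\qquad g^N_{i,e}=F^N_{i,e}/N,\qquad a^N_{i,e}=\delta_i\sqrt{c^N_i\,\tau_ec^N_i},\qquad\sigma^N_r=\kappa_r(c^N)^{\nu^r/2}.
\]
The energy bound holds for every $t$ by continuity. Since $\LB(u^2)\ge u^2\log M$ for $u\ge M\ge3$, it gives
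\begin{equation}\label{eq:tail}
\|(u^N_i(t)-M)_+\|_2^2\le C/\log M\qquad\text{for }M\ge3.
\end{equation}
In particular $\|u^N_i(t)\|_2\le C$. Together with the bound on the slope, this yields
\begin{equation}\label{eq:slope}
\int_0^T\|u^N_i\|_{H^1_N}^2\le C,\qquad\int_{\Omega_T}\big((u^N)^{\alpha^r}-(u^N)^{\beta^r}\big)^2\le C.
\end{equation}

\begin{proposition}[Uniform integrability of the mobilities]\label{prop:UI}
The sequences $(a^N_{i,e})_N$ and $(\sigma^N_r)_N$ are uniformly integrable on $\Omega_T$.
\end{proposition}

\begin{proof}
The step function $z=(u^N_i-M)_+$ satisfies $\|z\|_{H^1_N}\le\|u^N_i\|_{H^1_N}$. Lemma~\ref{lem:step}, \eqref{eq:tail}, and \eqref{eq:slope} give
\[
\int_{\Omega_T}(u^N_i-M)_+^{2p}\le C(\log M)^{-2/d}.
\]
Since $M$ is arbitrary, $m_N^{2p}$ is uniformly integrable, where $m_N=\max\{1,\max_iu^N_i\}$. This settles $a^N_{i,e}\le C(m_N^2+\tau_em_N^2)$.

Given $r$, we may assume by symmetry that $|\alpha^r|_1\le p$. Then $(u^N)^{\alpha^r}\le m_N^p$, so
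\[
\sigma^N_r\le C(u^N)^{\alpha^r}(u^N)^{\beta^r}\le Cm_N^{2p}+Cm_N^p\big|(u^N)^{\alpha^r}-(u^N)^{\beta^r}\big|.
\]
The right side is uniformly integrable by \eqref{eq:slope} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}[Weak compactness]\label{prop:weak}
There is $(\rho,f,j)\in\CE$ such that, along a subsequence, $g^N\wto f$, $\iota_{N,\mathrm{diff}}F^N\wto f$, and $J^N\wto j$ in $L^1(\Omega_T)$, and $c^N(t)\wto\rho(t)$ in $L^1(\T)$ for every $t$.
\end{proposition}

\begin{proof}
The rate terms are the integrals of $\C(Ng^N_{i,e}|N^2a^N_{i,e})$ and $\C(J^N_r|\sigma^N_r)$. By Proposition~\ref{prop:UI}, \eqref{eq:examples}, and Lemma~\ref{lem:dual}(a), both $g^N$ and $J^N$ are uniformly integrable. We extract weak limits $f$ and $j$.

For $\zeta\in L^\infty(\Omega_T)$ we have
\[
\int_{\Omega_T}\zeta\,(\iota_{N,\mathrm{diff}}F^N)_{i,e}=\int_{\Omega_T}\zeta^Ng^N_{i,e},\qquad\zeta^N(t,x)=\int_0^1\zeta(t,x+se/N)\dd s.
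\]
The functions $\zeta^N-\zeta$ are uniformly bounded and tend to $0$ in measure. Since $g^N$ is uniformly integrable, it follows that $\iota_{N,\mathrm{diff}}F^N\wto f$.

Lemma~\ref{lem:dual}(a), applied to the energy, shows that $(c^N(t))_N$ is uniformly integrable for each $t$. We choose the subsequence so that $c^N(0)$ converges weakly. By \eqref{eq:CE} with $s=0$, the integrals $\int_{\T}\varphi\,c^N_i(t)$ then converge for every $t$ and every $\varphi\in C^1(\T)$. Hence $(c^N(t))_N$ has only one weak limit point $\rho(t)$, and \eqref{eq:CE} passes to the limit.
\end{proof}

As a pointwise weak limit of continuous curves in the separable space $L^1(\T)$, the curve $\rho$ is measurable. We regard it as a function on $\Omega_T$.

\begin{proposition}[Strong compactness]\label{prop:strong}
Along the same subsequence, $c^N\to\rho$ in $L^1(\Omega_T)$.
\end{proposition}

\begin{proof}
Fix $i$ and $\eps>0$, and consider the uniformly bounded functions
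\[
\Delta_N(t)=\Big(\|c^N_i(t)-\rho_i(t)\|_1-\eps\|u^N_i(t)\|_{H^1_N}^2\Big)_+ .
\]
We claim that $\Delta_N(t)\to0$ for each $t$. Suppose that $\Delta_N(t)$ stays above a positive number along a subsequence. Then $\|u^N_i(t)\|_{H^1_N}$ is bounded along it. By Lemma~\ref{lem:step}, a further subsequence of $c^N_i(t)=w^N_iu^N_i(t)^2$ converges strongly in $L^1(\T)$. The limit must be $\rho_i(t)$, which is a contradiction.

Dominated convergence and \eqref{eq:slope} now give $\limsup_N\|c^N_i-\rho_i\|_{L^1(\Omega_T)}\le C\eps$.
\end{proof}

\subsection{Lower limit of dissipation functionals}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Only the lower limits remain. After a further extraction, $c^N\to\rho$ almost everywhere. Then $\sigma^N_r\to\sigma_r$ in $L^1(\Omega_T)$ by Proposition~\ref{prop:UI} and Vitali's theorem. Both $\sqrt{c^N_i}$ and its shift converge to $\sqrt{\rho_i}$ in $L^2(\Omega_T)$, so $a^N_{i,e}\to\delta_i\rho_i$ in $L^1(\Omega_T)$.

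Similarly, $u^N_i\to u_i=\sqrt{\rho_i/\omega_i}$ in $L^2(\Omega_T)$, so $\partial^N_eu^N_i\to\partial_{x_e}u_i$ in distributions. By \eqref{eq:slope}, this convergence is also weak in $L^2(\Omega_T)$, and $u_i\in L^2(0,T;H^1(\T))$.

Now apply Lemma~\ref{lem:dual}(b) to each row of the following table, using \eqref{eq:examples}:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c}
\text{term}&\psi_N(\zeta)&g_N&a_N&H_\psi(g|a)\\\hline
\text{energy at time }t&\mathrm e^\zeta-1&c^N_i(t)&w^N_i&\omega_i\LB(u_i(t)^2)\\
\text{diffusive rate}&N^2\C^*(\zeta/N)&g^N_{i,e}&a^N_{i,e}&f_{i,e}^2/(2\delta_i\rho_i)\\
\text{reactive rate}&\C^*(\zeta)&J^N_r&\sigma^N_r&\C(j_r|\sigma_r)\\
\text{diffusive slope}&\zeta^2/2&\partial^N_eu^N_i&\big(4\delta_i\sqrt{w^N_i\tau_ew^N_i}\big)^{-1}&2\delta_i\omega_i|\partial_{x_e}u_i|^2
\end{array}
\]
The integrand of the reactive slope is non-negative and converges almost everywhere, so Fatou's lemma applies to it. Summation gives the lower limits for $E_N$ and $D_N$. These imply that $(\rho,f,j)$ is admissible, and they give the assertion on $L_N$.
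\end{proof}

\section{Proof of chain rules}\label{sec:CR}

We begin with the torus, since the lattice will be a special case.

\subsection{Chain rule on the torus}

The weight $\omega$ is only continuous, so we need a regularization of $\rho/\omega$ that does not differentiate it. A superscript $\eps$ on $\rho$, $\omega$, or a flux denotes spatial convolution with $\eta_\eps$. In the next lemma we omit the species index.

\begin{lemma}[Weighted mollification]\label{lem:moll}
Let $\rho=\omega u^2$ with $0\le u\in H^1(\T)$, and let $U=\sqrt{\rho^\eps/\omega^\eps}$. Then $\|\nabla U\|_2\le C\|\nabla u\|_2$.
\end{lemma}

\begin{proof}
We may assume $u\not\equiv0$, so that $U$ is smooth and positive. Fix $x$, put $z(y)=u(x-y)$, and let $\mu$ be the probability measure $\eta_\eps(y)\omega(x-y)\dd y/\omega^\eps(x)$ on $\R^d$. Write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. Then $U(x)=\|z\|_\mu$, and hence $|U(x)-u(x)|\le\|z-u(x)\|_\mu$. The quotient rule and $|\nabla\eta_\eps|\le\eta_\eps/\eps$ give
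\[
\eps|\nabla(U^2)(x)|\le\int|z^2-U(x)^2|\dd\mu\le\|z+U(x)\|_\mu\|z-U(x)\|_\mu\le4U(x)\|z-u(x)\|_\mu .
\]
Divide by $2U(x)$, square, and integrate in $x$. Since $\|u(\cdot-y)-u\|_2\le|y|\,\|\nabla u\|_2$, we obtain
\[
\|\nabla U\|_2^2\le\frac{4\omega^*}{\eps^2\omega_*}\int_{\R^d}\eta_\eps(y)\|u(\cdot-y)-u\|_2^2\dd y\le C\|\nabla u\|_2^2.\qedhere
\]
\end{proof}

\begin{proposition}[Chain rule]\label{prop:CR}
Let $(\rho,f,j)$ be admissible. Suppose that, for some $p\ge1$, condition \eqref{eq:A} holds and $\rho\in L^p(\Omega_T)$. Then $\sup_t\cE(\rho(t))<\infty$, and for all $s<t$,
\begin{equation}\label{eq:chain}
\cE(\rho(t))-\cE(\rho(s))=\int_s^t\!\!\int_{\T}\Big(\sum_i\frac{2f_i\cdot\nabla u_i}{u_i}+\sum_r2j_r\log\frac{u^{\alpha^r}}{u^{\beta^r}}\Big).
\end{equation}
Each summand is integrable and is read as $0$ where $u_i=0$ or $\sigma_r=0$, respectively. Moreover, all conclusions of Theorem~\ref{thm:CR} hold.
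\end{proposition}

\begin{proof}
Every $t$ is a limit of times at which the energy is at most its essential supremum. By Lemma~\ref{lem:dual} and narrow continuity, $\rho(t)$ has a density and obeys the same bound.

For $n\in\mathbb N$ and $v\ge0$ define the truncated logarithm and its primitive by
\[
b_n(v)=\log\frac{nv+1}{v+n},\qquad B_n(v)=\int_1^vb_n .
\]
Then $|b_n|\le\log n$, $b_n(1)=0$, and $0\le vb_n'(v)\le1$. Consequently
\begin{equation}\label{eq:Lip}
|b_n(v)-b_n(v')|\le|\log v-\log v'|\qquad\text{for }v,v'>0.
\end{equation}
As $n\to\infty$, we have $b_n(v)\to\log v$ and $vb_n'(v)\to1$ for $v>0$. Also $0\le B_n\le\LB$ and $B_n\to\LB$ on $[0,\infty)$.

\emph{Step 1 (Truncated chain rule).} Fix $n$ and $i$, put $h=\sum_r\gamma^r_ij_r\in L^1(\Omega_T)$, and omit the index $i$. We claim that
\begin{equation}\label{eq:trunc}
\int_{\T}\omega B_n(u^2)\Big|_s^t=\int_s^t\!\!\int_{\T}\big(2ub_n'(u^2)f\cdot\nabla u+h\,b_n(u^2)\big).
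\end{equation}
By \eqref{eq:CE}, $\partial_t\rho^\eps=-\Div f^\eps+h^\eps$, and the right side lies in $L^1(0,T;C(\T))$. Let $U_\eps=\sqrt{\rho^\eps/\omega^\eps}$. Multiplying by $b_n(U_\eps^2)$ and integrating by parts in $x$, we find
\[
\int_{\T}\omega^\eps B_n(U_\eps^2)\Big|_s^t=\int_s^t\!\!\int_{\T}\big(G_\eps\cdot\nabla U_\eps+h^\eps b_n(U_\eps^2)\big),\qquad G_\eps=2U_\eps b_n'(U_\eps^2)f^\eps .
\]
As $\eps\to0$, we have $U_\eps^2\to u^2$ in $L^1(\T)$ at every time and in $L^1(\Omega_T)$. The left side converges because $B_n$ is Lipschitz. The term with $h^\eps$ converges because $h^\eps\to h$ in $L^1(\Omega_T)$ and $b_n$ is bounded and continuous.

By Lemma~\ref{lem:moll}, $\nabla U_\eps\wto\nabla u$ in $L^2(\Omega_T)$. Furthermore, $G_\eps\to2ub_n'(u^2)f$ in measure. The bound $vb_n'(v)\le1$ and the Cauchy--Schwarz inequality give
\[
|G_\eps|^2\le4\omega^*\frac{|f^\eps|^2}{\rho^\eps}\le4\omega^*\,\frac{|f|^2}{\rho}*\eta_\eps .
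\]
The right side converges in $L^1(\Omega_T)$, so $G_\eps$ converges strongly in $L^2(\Omega_T)$ by Vitali's theorem. This proves \eqref{eq:trunc}.

\emph{Step 2 (A majorant for the reaction terms).} After summing \eqref{eq:trunc} over $i$, reaction $r$ contributes the integrand $j_r\sum_i\gamma^r_ib_n(u_i^2)$. We bound it by an integrable function independent of $n$. Omit the index $r$, and let $m=\max\{1,\max_iu_i\}\in L^{2p}(\Omega_T)$.

Since $j=0$ where $\sigma=0$, we work on $\{\sigma>0\}$. There $u_i>0$ whenever $\nu_i>0$. Adding and subtracting $b_n(m^2)$ and using \eqref{eq:Lip}, we get
\begin{equation}\label{eq:major}
\Big|\sum_i\gamma_ib_n(u_i^2)\Big|\le2\sum_{i:\,\nu_i>0}|\gamma_i|\log\frac m{u_i}+2\big||\alpha|_1-|\beta|_1\big|\log m .
\end{equation}
For $\xi\ge1$ and $\theta>0$, the definition of $\C(j|\sigma)$ with $\zeta=\pm2\theta\log\xi$ yields
\[
2\theta|j|\log\xi\le\C(j|\sigma)+2\sigma\xi^\theta .
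\]
As $\sigma\le Cu^\nu$, the function $j\log\xi$ is integrable provided $u^\nu\xi^\theta$ is integrable for some $\theta>0$. We check this for the functions $\xi=m/u_i$ and $\xi=m$ in \eqref{eq:major}, using
\begin{equation}\label{eq:mono}
u^\nu(m/u_i)^{\nu_i}\le m^{|\nu|_1}.
\end{equation}

If $|\alpha|_1=|\beta|_1=p$, the last term of \eqref{eq:major} is absent, and \eqref{eq:mono} suffices because $|\nu|_1=2p$.

Otherwise we may assume by symmetry that $\theta:=p-|\alpha|_1>0$. Then $u^\alpha\le u^\alpha m^\theta\le m^p\in L^2$. The slope bound gives $u^\alpha-u^\beta\in L^2$, and hence $u^\beta\in L^2$. So $u^\nu m^\theta\in L^1$, which handles $\xi=m$. For $\xi=m/u_i$, choose $\lambda\in(0,1)$ with $\lambda|\nu|_1\le\theta$. By \eqref{eq:mono},
\[
u^\nu\xi^{\lambda\nu_i}=(u^\nu)^{1-\lambda}(u^\nu\xi^{\nu_i})^\lambda\le(1+u^\nu)m^\theta\in L^1 .
\]

\emph{Step 3 (Limit $n\to\infty$).} The diffusive term in \eqref{eq:trunc} is dominated by $2|f_i||\nabla u_i|/u_i$, which is integrable because $f_i/u_i$ and $\nabla u_i$ lie in $L^2(\Omega_T)$. The left side is dominated by the energy density, and Step~2 covers the reaction terms. Dominated convergence gives \eqref{eq:chain}.

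Inserting \eqref{eq:chain} into $\cL^{[s,t]}$, we obtain the integral over $[s,t]\times\T$ of
\[
\sum_i\frac{|f_i+2\delta_i\omega_iu_i\nabla u_i|^2}{2\delta_i\rho_i}
+\sum_r\Big(\C(j_r|\sigma_r)+2\kappa_r\omega^{\nu^r/2}(u^{\alpha^r}-u^{\beta^r})^2+2j_r\log\frac{u^{\alpha^r}}{u^{\beta^r}}\Big).
\]
Here we used that $f_i$ and $\nabla u_i$ vanish almost everywhere on $\{u_i=0\}$. By Lemma~\ref{lem:FY}, every summand is non-negative, and all of them vanish exactly where \eqref{eq:KR} holds. This gives $\cL^{[s,t]}\ge0$ and the equivalence of (i)--(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
Admissibility gives $u_i\in L^\infty(0,T;L^2(\T))\cap L^2(0,T;H^1(\T))$. By \eqref{eq:GN}, $\rho\in L^{\pc}(\Omega_T)$, so Proposition~\ref{prop:CR} applies.
\end{proof}

\subsection{Chain rule on the lattice}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
(a) Regard the pairs $(i,k)$ as the species of a larger network, with constant reference densities $w_{i,k}$. Its reactions are the original ones at each site $k$, together with one exchange reaction for each $(i,k,e)$. The exchange reaction has coefficient $N^2\delta_i$ and flux $F_{i,k,e}$. Its vectors $\alpha$ and $\beta$ are the unit vectors at $(i,k+e)$ and $(i,k)$, respectively.

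A triple in $\CEN$ is then a spatially constant element of $\CE$ for this network, with zero diffusive flux and arbitrary diffusion coefficients. Its energy and dissipation are $N^dE_N$ and $N^dD_N$, and \eqref{eq:KR} becomes \eqref{eq:KRN}. The curve is bounded, and \eqref{eq:A} holds for large $p$. So (a) follows from Proposition~\ref{prop:CR}.

(b) By (a), a discrete EDB solution satisfies \eqref{eq:KRN} and hence \eqref{eq:ODE}. For the converse, it suffices by (a) to prove $D_N<\infty$ for a solution $c\ge0$ with the fluxes \eqref{eq:KRN}. This needs an argument because components of $c$ may vanish.

Let $i$ and $r$ now range over the larger network, and put $v=c/w$ and $\hat\kappa_r=\kappa_rw^{\nu^r/2}$. Then \eqref{eq:ODE} reads
\begin{equation}\label{eq:net}
\dot c=\sum_r\gamma^r\hat\kappa_r(v^{\beta^r}-v^{\alpha^r}).
\end{equation}
Define $\Lambda(a,b)=(a-b)\log(a/b)$ for $a,b>0$, with $\Lambda(0,0)=0$ and $\Lambda(a,0)=\Lambda(0,a)=\infty$ for $a>0$. This function is non-negative and lower semicontinuous. By Lemma~\ref{lem:FY}, the sum of rate and slope for reaction $r$ equals $\hat\kappa_r\Lambda(v^{\alpha^r},v^{\beta^r})$. If exactly one of the two monomials vanishes, both expressions are infinite.

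Monomials are H\"older continuous on bounded sets. Hence, for some $\theta>0$ and uniformly in time,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\sum_iw_i\LB(v_i+\eps)
&=-\sum_r\hat\kappa_r(v^{\alpha^r}-v^{\beta^r})\log\frac{(v+\eps)^{\alpha^r}}{(v+\eps)^{\beta^r}}\\
&=-\sum_r\hat\kappa_r\Lambda\big((v+\eps)^{\alpha^r},(v+\eps)^{\beta^r}\big)+O(\eps^\theta|\log\eps|).
\end{align*}
Integrate in time and let $\eps\to0$. Fatou's lemma gives $L_N^{[0,t]}\le0$ for all $t$, and in particular $D_N<\infty$.

(c) Replace $v$ by its positive part $v_+$ in \eqref{eq:net}. Peano's theorem gives a local solution. If $c_i\le0$, then $\dot c_i\ge0$, because $\gamma^r_i>0$ forces $v_+^{\alpha^r}=0$ and $\gamma^r_i<0$ forces $v_+^{\beta^r}=0$. So the solution stays non-negative and solves \eqref{eq:ODE}. By (b), its energy does not increase. It therefore remains bounded and extends to $[0,T]$.
\end{proof}

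\end{document}
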